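\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Stability of Smooth Strings with Hyperfine Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, at leading order in large $D$ and for any order of the derivative
expansion, the exact quadratic action for all fluctuations around the
homogeneous world-sheet of strings with hyperfine structure. We prove that the
smooth-string fixed point, so far obtained from a homogeneity ansatz, is locally
stable at every wavelength and for every truncation with non-negative
coefficients. Its Liouville mode is massive, with variance at most $10/(D-2)$.
For negative stiffness we find an explicit stable region and the asymptotically
exact limit of stability of the liquid egg carton phase. This phase ends by a
periodic modulation of the metric, well before it crumples.
\end{abstract}

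\maketitle

\noindent
{\bf 1.} A string describing confinement must have smooth world-sheets.
Extrinsic curvature stiffness \cite{rigid} was introduced for this purpose, but
David and Guitter \cite{dg} found that at large $D$ the flat rigid string becomes
unstable at a finite wavelength when its tension is lowered. The strings induced
by an antisymmetric tensor field \cite{induced} have a negative stiffness, and
their derivative expansion must be continued by at least one more order.

The resulting model was introduced by Diamantini, Kleinert and Trugenberger
\cite{dkt}. At large $D$ they found a fixed point at zero stiffness, with smooth
world-sheets whose ratio $\rho$ of intrinsic to projected area lies between 1 and
2. For negative stiffness they found a ``liquid egg carton'' phase, with
oscillating orientational correlations, extending to $\rho=\infty$. The fixed
point was later generalized to higher truncations \cite{univ}, applied to
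membranes \cite{floppy}, continued to high temperature \cite{hot}, and recently
related to compact QED and to the quarkonium spectrum \cite{dqtz}.

These works start from a homogeneous saddle point. The stability condition of
\cite{dkt,univ,floppy} is the positivity of the spectrum of transverse waves on a
fixed metric. This condition does not detect the instability of \cite{dg}, which
involves the metric itself. The full test has been carried out for the rigid
string \cite{dg} and for the regularized Nambu-Goto string \cite{am}. To our
knowledge it has not been done for strings with hyperfine structure, although
their $1/D$ expansion makes sense only if they pass it.

In this letter we carry out this test analytically, following the strategy of
\cite{dg}. We show that the whole family of fixed points is stable, and we
determine how far the stable region extends into negative stiffness.

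\medskip\noindent
{\bf 2.} We consider the euclidean action
\begin{equation}
S=\int d^2\xi\sqrt g\,\Big[g^{ab}\,{\cal D}_aX_\mu\,V_0(-{\cal D}^2)\,{\cal D}_bX_\mu
+L^{ab}\big(\partial_aX_\mu\partial_bX_\mu-g_{ab}\big)\Big],
\label{action}
\end{equation}
where $V_0(x)=T+sx+a_2x^2+\dots+a_nx^n$, with $n\ge2$ and $a_n>0$. The model of
\cite{dkt} has $n=2$ and $a_2=1/M^2$. The operator ${\cal D}^2$ acts covariantly
on the vector ${\cal D}_bX_\mu$, which is the ordering that produces the fourth
power of the extrinsic curvature in \cite{dkt,floppy}. The couplings are of order
$D$. At leading order one keeps only the determinant of the $D-2$ transverse
coordinates, and the other fields lie at a saddle point.

In suitable coordinates the homogeneous saddle point is $g_{ab}=\delta_{ab}$,
$L^{ab}=Lg^{ab}$ and $X^a=\sqrt\zeta\,\xi^a$ ($a=1,2$), with $\zeta=1/\rho$. With
$V\equiv V_0+L$, the gap equations \cite{dkt} read
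\begin{equation}
L=\nu\int_0^\infty\! dx\,\ln[xV(x)],\qquad
\eta\equiv1-\zeta=\nu\int_0^\infty\!\frac{dx}{V(x)},\qquad
\nu\equiv\frac{D-2}{16\pi}.
\label{gap}
\end{equation}
We assume $V(x)>0$ for $x\ge0$ and write $\tau\equiv V(0)$, so that the physical
tension is $2\tau$. Only the first equation needs a regularization. It serves to
express $T$ in terms of $\tau$, and the fluctuations will depend only on $V$ and
$\rho$.

In conformal gauge the general fluctuation is
\begin{equation}
g_{ab}=e^{2\sigma}\delta_{ab},\qquad X^a=\sqrt\zeta\,(\xi^a+u^a),\qquad
\sqrt g\,(L^{ab}-Lg^{ab})=\ell^{ab}.
\end{equation}
We take a wave vector $q$ along $\xi_1$ and set $z\equiv q^2$. Products of two
amplitudes denote spatial averages. A mean transverse displacement decouples, with
positive kernel $zV(z)$. The pair $(u^2,\ell^{12})$ decouples by reflection
symmetry. There remain $\sigma$, the strain $\kappa\equiv\partial_1u^1$, and
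$\ell_1\equiv\ell^{11}$, $\ell_2\equiv\ell^{22}$.

The multiplier is integrated along the imaginary axis. Its quadratic form is
negative definite for real $\ell$, as we shall see, so this integration amounts to
a maximization over real $\ell$. In the sector $(u^2,\ell^{12})$ the maximum is at
least the value $\zeta V(z)(\partial_1u^2)^2$ at $\ell^{12}=0$, which is positive.
For the remaining quadratic action density $h$ we define
\begin{equation}
H(z)\,\sigma^2\equiv\min_\kappa\max_{\ell_1,\ell_2}h .
\end{equation}
The saddle point is stable if $H(z)>0$ for all $z\ge0$, and unstable if $H(z)<0$
for some $z$.

In the loop integrals we set $p'=p-q$, $x=p^2$ and $y=p'^2$. We call $\vartheta$
the angle between $p$ and $p'$, and $\varphi$ the polar angle of $p$. Further,
\begin{equation}
\int_p\equiv\int\frac{d^2p}{\pi}=\int\frac{dx\,dy}{2\pi q|p_2|},\qquad
w\equiv\alpha(1-\alpha),\quad t\equiv wz,\quad
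\langle\,\cdot\,\rangle\equiv\int_0^1d\alpha\,(\,\cdot\,),
\label{notation}
\end{equation}
and $r_+\equiv\max(r,0)$. The divided difference
$f[x,y]\equiv(f(x)-f(y))/(x-y)$ equals $\langle f'(\alpha x+(1-\alpha)y)\rangle$,
and a shift of $p$ turns the argument of $f'$ into $p^2+t$. This gives the first
of the identities
\begin{equation}
\begin{gathered}
\int_pf[x,y]=-\langle f(t)\rangle,\qquad
(x+y)f[x,y]=2(xf)[x,y]-f(x)-f(y),\\
xy\,f[x,y]=(x^2f)[x,y]-xf(x)-yf(y),
\end{gathered}
\label{ident}
\end{equation}
the other two being algebraic.

The scalar product of one-forms does not depend on $\sigma$. On one-forms,
\begin{equation}
{\cal L}\equiv-{\cal D}^2={\rm div}^\dagger e^{-2\sigma}{\rm div}
+{\rm curl}^\dagger e^{-2\sigma}{\rm curl}-K,
\label{rough}
\end{equation}
where div and curl are the flat operators and $K=-e^{-2\sigma}\partial^2\sigma$ is
the Gaussian curvature. Between longitudinal ($\parallel$) or transverse ($\perp$)
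unit waves, the first-order matrix element of ${\cal L}$ is
$-\sigma(2\sqrt{xy}+z\cos\vartheta)$ for equal polarizations and
$\pm\sigma z\sin\vartheta$ for different ones. The second-order diagonal element
is $2\sigma^2(x+z)$. Hence the quadratic part of $\frac12{\rm Tr}\,F({\cal L})$
per unit area is
\begin{equation}
\frac{\sigma^2}{4\pi}\int_p\Big\{2(x+z)F'(x)
+\tfrac12\big[4xy+2z(x+y)-z^2\big]F'[x,y]\Big\}.
\end{equation}
Dropping the terms with explicit $z$ gives the result for the positive scalar
Laplacian $\Delta$. Using (\ref{ident}) we find, apart from the area term
$\frac1{4\pi}\int d^2\xi\sqrt g\int dx\,F$,
\begin{equation}
\tfrac12{\rm Tr}\,F({\cal L})\to\frac{\sigma^2z^2}{4\pi}
\big\langle(\tfrac12-2w-2w^2)F'(t)\big\rangle,\qquad
{\rm Tr}\,F(\Delta)\to-\frac{\sigma^2}{2\pi}\big\langle t^2F'(t)\big\rangle .
\label{traces}
\end{equation}
These are two-dimensional cases of known heat-kernel form factors \cite{bv}, and
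$F=\ln x$ gives the Liouville action \cite{liouville}. Since $t\le z/4$, a smooth
covariant cutoff in $F$ affects only the area term.

With $A\equiv V({\cal L})$, the determinant of each transverse coordinate is
$\det\Delta\cdot\det(A+\ell)_{\parallel\parallel}$. The Hodge star commutes with
${\cal L}$ and exchanges the polarizations, so that $A_{\parallel\parallel}$ and
$A_{\perp\perp}$ have the same determinant. The Schur formula then gives, to
second order,
\begin{equation}
\ln\det A_{\parallel\parallel}=\tfrac12{\rm Tr}\ln V({\cal L})
+\tfrac12{\rm Tr}\big(A_{\perp\perp}^{-1}A_{\perp\parallel}
A_{\parallel\parallel}^{-1}A_{\parallel\perp}\big).
\end{equation}
The first-order matrix elements of $A$ are $V[x,y]$ times those of ${\cal L}$. By
(\ref{gap}), the area terms cancel against $-2L\int\sqrt g$, and the terms of
first order in $\ell$ vanish.

For the two in-plane coordinates we use ${\cal L}\,d\xi^a=-K\,d\xi^a$. With
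$W\equiv V(z)-\tau$, second-order perturbation theory gives
$\zeta\sigma^2[2sz+(W-sz)]$ for each $d\xi^a$, and a mixing term
$-2\zeta W\kappa\sigma$. Collecting everything,
\begin{equation}
h=\zeta\big[V(z)\kappa^2-2W\kappa\sigma+2(W+sz)\sigma^2+2\ell_1\kappa\big]
+\big(B+G-\tfrac23\nu z\big)\sigma^2-2\sigma\sum_aC_a\ell_a-\Pi(\ell),
\end{equation}
where, with $k\equiv V[x,y]/V(x)V(y)=-(1/V)[x,y]$,
\begin{align}
B&=2\nu z^2\Big\langle(\tfrac12-2w-2w^2)\frac{V'(t)}{V(t)}\Big\rangle, &
G&=\nu z^2\int_p\frac{V[x,y]^2\sin^2\vartheta}{V(x)V(y)},\nonumber\\
C_a&=1-\nu\int_p p_ap'_a\Big(2+\frac{z\cos\vartheta}{\sqrt{xy}}\Big)k, &
\Pi(\ell)&=\nu\int_p\frac{(\ell_1p_1p_1'+\ell_2p_2^2)^2}{xy\,V(x)V(y)} .
\label{coeff}
\end{align}
There is no sum over $a$ in $C_a$. The form $h$ is strictly convex in $\kappa$ and
strictly concave in $\ell$, so we may eliminate $\kappa$ first. We obtain the
exact result
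\begin{equation}
H(z)=\max_\ell\Big\{\zeta\Big[2W+2sz-\frac{(W-\ell_1)^2}{V(z)}\Big]
+B+G-\tfrac23\nu z-2\sum_aC_a\ell_a-\Pi(\ell)\Big\}.
\label{H}
\end{equation}

Any trial value of $\ell$ bounds $H$ from below. Taking $\ell_1=0$, optimizing
$\ell_2$ and using $G\ge0$,
\begin{equation}
H\ge\zeta\Big[W+2sz+\frac{\tau W}{V(z)}\Big]+B-\tfrac23\nu z+\frac{C_2^2}{\Pi_2},
\qquad
\Pi_2\equiv\nu\int_p\frac{p_2^4}{xy\,V(x)V(y)}\le\frac{3\nu}8\int_0^\infty\!\frac{dx}{V^2}.
\label{lower}
\end{equation}
The last step is the Cauchy-Schwarz inequality for the function $p_2^2/xV(x)$ and
its translate.

It remains to evaluate $C_2$. Let $C_a^0$ denote $C_a$ without the
$\cos\vartheta$ term. The shift of $p$ used for (\ref{ident}) gives
\begin{equation}
C_2^0=\zeta+\nu\Big\langle\int_0^t\frac{dx}{V}\Big\rangle
=\zeta+\nu\int_0^{z/4}\!\frac{dx}{V}\sqrt{1-4x/z},\qquad
C_1^0=C_2^0+2\nu\Big\langle\frac t{V(t)}\Big\rangle .
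\label{C0}
\end{equation}
By the symmetry $p\leftrightarrow-p'$, the rest of $C_2$ is the principal value of
\[
-\nu z\int_p\frac{\sin^2\varphi}{V(x)}\,\frac{x+y-z}{y(y-x)}
=-\nu z\int_p\frac{\sin^2\varphi}{V(x)}
\Big[\frac{2x-z}{x(y-x)}+\frac{z-x}{xy}\Big].
\]
Here $y=x+z-2\sqrt{xz}\cos\varphi$. For $a>0$ the principal-value angular mean of
$\sin^2\varphi/(a-a'\cos\varphi)$ is $[a-\sqrt{(a^2-a'^2)_+}\,]/a'^2$. We thus find
\begin{equation}
C_2=\zeta-\nu\int_0^\infty\!dx\,\frac{\chi(x/z)}{V(x)},\qquad
\chi(r)=\begin{cases}
-\sqrt{1-4r}-\frac12\Big(\frac{1-\sqrt{1-4r}}{1+\sqrt{1-4r}}\Big)^2,& r\le\frac14,\\[1mm]
\frac12-\big(1-\frac1{2r}\big)^2,&\frac14\le r\le1,\\[1mm]
\frac1{4r^2},& r\ge1.
\end{cases}
\label{chi}
\end{equation}
The three pieces of $\chi$ integrate to $\frac{29}{24}-2\ln2$, $2\ln2-\frac98$ and
$\frac14$, which add up to $\frac13$. Moreover $\chi\le\frac12$, and $\chi$ changes
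sign only once, from negative to positive, at $r_0=1-1/\sqrt2$. For increasing $V$
we have therefore $\chi(x/z)/V(x)\le\chi(x/z)/V(r_0z)$. It follows that
\begin{equation}
C_2\ge1-\tfrac32\eta\quad\text{for any $V$},\qquad
C_2\ge\zeta-\frac{\nu z}{3\tau}\quad\text{for increasing $V$}.
\label{Cbound}
\end{equation}

\medskip\noindent
{\bf 3.} We first take $s\ge0$, all $a_j\ge0$ and $\rho\le2$, so that
$\eta\le\frac12\le\zeta$. We introduce $\omega\equiv W/\tau$ and
$Z\equiv\nu z/\tau$, and estimate the terms of (\ref{lower}) in turn.

Since $j4^{1-j}\le1$ for all integers $j\ge1$, we have
$V'(t)\le V'(z/4)\le W/z$. Since $V$ increases, (\ref{gap}) gives
$\nu t/V(t)\le\eta$. The variable $v=|1-2\alpha|$ is uniformly distributed on
$[0,1]$, and $w=(1-v^2)/4$ implies $2w+2-1/(2w)\le(1-5v^2)/2$. Keeping only the
negative part of the integrand of $B$,
\begin{equation}
B\ge-2\eta W\Big\langle\Big(2w+2-\frac1{2w}\Big)_{\!+}\Big\rangle
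\ge-\frac{2\eta W}{3\sqrt5}\ge-\frac W6 .
\end{equation}
Next, convexity gives $V(x)\le\tau(1+\omega x/z)$ for $x\le z$. By (\ref{gap}),
$\eta\ge Z\ln(1+\omega)/\omega\ge Z/(1+\omega/2)$, and so
\begin{equation}
Z\le\frac12+\frac\omega4,\qquad C_2\ge\frac12-\frac Z3\ge\frac{4-\omega}{12}.
\end{equation}
Finally, $\Pi_2\le3\eta/8\tau\le3/16\tau$. Inserting these estimates in
(\ref{lower}), we get
\begin{equation}
\frac H\tau\ge\frac\omega6-\frac13+\frac{\omega}{2(1+\omega)}+\frac{(4-\omega)_+^2}{27}.
\end{equation}
For $\omega\ge4$ the third term is at least $\frac25$, and the right-hand side
exceeds $(1+\omega)/10$ by at least $\omega/15-1/30>0$. For $\omega\le4$ the third
term is at least $\omega/10$, and the excess is at least
$\omega/6-13/30+(4-\omega)^2/27\ge11/240$.

This shows that {\it for every kernel with $s\ge0$ and $a_j\ge0$, of any order
$n$, the homogeneous world-sheet is stable whenever $\rho\le2$, with}
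\begin{equation}
H(z)\ge\tfrac1{10}V(z)\qquad\text{\it for all } z\ge0 .
\label{main}
\end{equation}

This covers the fixed points of \cite{dkt,univ} for all bare tensions $T\ge0$.
Indeed, their kernels contain only even powers of $x$, with non-negative
coefficients. In analytic regularization an integration by parts gives
\begin{equation}
L=\nu\int_0^\infty\!dx\,\ln\frac{V}{a_nx^n}
=\nu\int_0^\infty\!dx\,\frac{nV-xV'}{V}\ge n\eta\tau .
\end{equation}
For $T\ge0$ we have $L\le\tau$, hence $\eta\le1/n$ and $\rho\le n/(n-1)\le2$. The
bound (\ref{main}) contains no cutoff and is invariant under rescaling, so it
holds uniformly as the fixed point is approached.

The bound also controls the leading fluctuations of the metric. The propagator of
$\sigma$ is $1/2H$, and (\ref{gap}) gives
\begin{equation}
{\rm Var}\,\sigma=\frac1{8\pi}\int_0^\infty\!\frac{dz}{H(z)}
\le\frac{20\,\eta}{D-2}\le\frac{10}{D-2}.
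\label{var}
\end{equation}
At this order the conformal factor has a finite variance, with no ultraviolet
cutoff and on an infinite surface. The logarithmic growth typical of a Liouville
field is absent.

Some restriction on $\rho$ is necessary. Consider any positive $V$, with
coefficients of either sign, and vary $\rho$ by changing the ratio of $\nu$ to the
overall scale of $V$. At $z=0$ we have $C_a=\zeta$ and $H(0)>0$ for all finite
$\rho$, so the uniform modes never signal an instability. At $\zeta=0$, however,
(\ref{coeff}) and (\ref{C0}) show that $C_a=O(z)$ and $B,G=O(z^2)$, while $\Pi$
stays positive definite. Thus $H=-\frac23\nu z+O(z^2)$ is negative at small $z$,
and by continuity it takes negative values for all large $\rho$. This is the
analogue of the instability of \cite{dg}.

In the opposite limit $\eta\to0$, the square bracket in (\ref{lower}) is at least
$c_1z^2-c_2$, with constants $c_1,c_2>0$. Also $|B|\le\nu z^2\sup|V'/V|$ with
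$\nu\propto\eta$, while $C_2^2/\Pi_2$ is at least of order $1/\eta$, uniformly in
$z$. Therefore {\it every positive kernel is stable for $\rho$ close to $1$, and
becomes unstable at a finite wavelength before $\rho$ diverges}.

\medskip\noindent
{\bf 4.} We now turn to the model of \cite{dkt} with $s\le0$. Its kernel is
parametrized by $M^2V=(R^2+I^2)^2+2(R^2-I^2)x+x^2$, with $0<R\le I$. Orientational
correlations oscillate with wave number $I$ and decay at the rate $R$. From here on
we measure $x,y,z$ in units of $R^2+I^2$, and $V,H,\ell$ in units of $\tau$. Then
\begin{equation}
V=1+2bx+x^2,\quad b=\frac{R^2-I^2}{R^2+I^2},\quad
\epsilon\equiv\sqrt{1-b^2},\quad
J\equiv\int_0^\infty\!\frac{dx}V=\frac{\arccos b}\epsilon,\quad \nu=\frac\eta J .
\end{equation}

A second form of $H$ is useful here. On the constraint surface,
${\cal L}\,dX=d\Delta X-K\,dX$, $|dX|^2=2$ and $dX\cdot d\Delta X=(\Delta X)^2$. Up
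to the Euler number, the first term of (\ref{action}) therefore equals
\begin{equation}
\int d^2\xi\sqrt g\,\Big\{X\,\Delta V_0(\Delta)X
+\frac2{M^2}\big[K^2-K(\Delta X)^2\big]\Big\}.
\label{second}
\end{equation}
Off this surface the difference is linear in the constraint, with coefficients
depending only on $g$. It is absorbed by a shift of $L^{ab}$, which does not change
$H$.

We expand (\ref{second}) as before. Now $\Delta X^a=0$ in the background, so that
$\kappa$ does not mix with $\sigma$. The first term gives the scalar trace
(\ref{traces}) with $F=\ln(xV)$. The last term adds the vertex $-2z\sigma xy$ and a
tadpole, proportional to $K$ times the diagonal of $f(\Delta)$ with $f=x/V$. The
first-order matrix element of $e^{-\sigma}(-\partial^2)e^{-\sigma}$ is
$-\sigma(x+y)$, so by (\ref{ident}) this diagonal changes by
$\sigma\langle tf(t)\rangle/2\pi$. Its constant part multiplies the Euler number.
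The result is
\begin{equation}
H=\max_\ell\Big\{2z^2-\frac{\zeta\ell_1^2}{V(z)}-2\sum_aC_a^0\ell_a
-4\nu\Big\langle t+t^2\,\frac{V'(t)+2z}{V(t)}\Big\rangle
-\nu\int_p\frac{m^2}{xy\,V(x)V(y)}\Big\},
\label{Hq}
\end{equation}
with $m\equiv\ell_1p_1p_1'+\ell_2p_2^2-2zxy$. In terms of the multipliers of
(\ref{H}), those of (\ref{Hq}) are $\ell_1-W$ and $\ell_2+z(z-2b)$.

Suppose that $\eta\le(1+b)/2$, which means $\rho\le1+R^2/I^2$. As $J\ge\pi/2$, we
have $\nu\le(1+b)/\pi$. Using $V'(t)\le2t$, $V(t)\ge2(1+b)t$ and
$\langle t(t+z)\rangle=z^2/5$, the fourth term in (\ref{Hq}) is at least
\[
-\frac{2z}{3\pi}-\frac{4z^2}{5\pi}\ge-\frac z4-\frac{z^2}3 .
\]
For the last term let $J_j\equiv\int_0^\infty x^jdx/V^2$. The substitution
$x\to1/x$ shows that $J_2=J_0$, hence $J_1\le J_0$. Then
$J=2J_0+2bJ_1\ge2(1+b)J_0$, so that $\nu J_0\le\frac14$. We take $\ell_1=0$ and
$\ell_2=-\lambda\le0$, and apply the Cauchy-Schwarz inequality to each term of
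$m^2$:
\[
\nu\int_p\frac{m^2}{xy\,V(x)V(y)}
\le\nu\big(\tfrac38\lambda^2J_0+2\lambda zJ_1+4z^2J_2\big)
\le\tfrac3{32}\lambda^2+\tfrac12\lambda z+z^2 .
\]
Since $C_2^0\ge\frac12$, optimizing $\lambda$ gives
\begin{equation}
H\ge\tfrac23z^2-\tfrac14z+\tfrac23(2-z)_+^2\ge\tfrac13(1+z^2)\ge\tfrac13V(z).
\label{neg}
\end{equation}
Thus {\it the liquid egg carton is stable, for every $R/I$, whenever
$\rho\le1+R^2/I^2$}, and (\ref{var}) holds there too.

The stability of the fixed point does not depend on the operator ordering. If the
kernel is taken to be a function of the scalar Laplacian, the square bracket in
(\ref{second}) is absent. For $b=0$ and $\rho\le2$ the same computation then gives
$H\ge1/(4\Pi_2)-2z/\pi$. We have $\Pi_2\le3/32$ from (\ref{lower}), and
$\Pi_2\le\pi\nu/4z^2\le1/4z^2$ from (\ref{notation}) and $q|p_2|\le\sqrt{xy}$.
Hence $H\ge\max(\frac83,z^2)-2z/\pi\ge V(z)/3$. The results below do use the
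ordering in (\ref{action}).

We now locate the limit of stability for $I\gg R$, where $\epsilon\simeq2R/I\to0$.
Here $V=(x+b)^2+\epsilon^2$ and $\epsilon/\pi V\to\delta(x-1)$, so that the
fluctuations concentrate on a ring, as in Brazovskii's model \cite{braz}. We set
$\eta=\gamma\epsilon$ with $\gamma$ bounded, so that
$\nu\simeq\gamma\epsilon^2/\pi$.

For $z$ in a compact subset of $(0,4)$, the fourth term in (\ref{Hq}) vanishes and
$C_a^0\to1$, uniformly. By (\ref{notation}) the last integral concentrates, also
uniformly, at $x=y=1$, where $p_2^2=1-z/4$ and $p_1p_1'=-z/4$. The expression in
braces tends to
\begin{equation}
2z^2-\frac{\ell_1^2}{(1-z)^2}-2(\ell_1+\ell_2)-\frac{\gamma\,m_0^2}{\sqrt Y},\qquad
m_0\equiv\Big(1-\frac z4\Big)\ell_2-\frac z4\ell_1-2z,
\end{equation}
with $Y\equiv z(4-z)$. At $z=1$ the second term enforces $\ell_1=0$. The limit is
strictly concave, so the maxima converge too. Using
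$\ell_1+\ell_2=(\ell_1+m_0+2z)/(1-z/4)$, we get
\begin{equation}
\Big(1-\frac z4\Big)^2H\to\frac{Y^2}8-Y+(1-z)^2+\frac{\sqrt Y}\gamma .
\label{ring}
\end{equation}
This is positive for all $0<z<4$ exactly when $\gamma<\gamma_*$, where
\begin{equation}
\frac1{\gamma_*}\equiv\max_{0<z<4}\frac{Y-Y^2/8-(1-z)^2}{\sqrt Y},\qquad
\frac{15}{8\sqrt3}\le\frac1{\gamma_*}\le\frac23\sqrt{\frac83}.
\label{gstar}
\end{equation}
The lower bound is the value at $z=1$, and the upper bound follows by dropping
$(1-z)^2$. Their difference is less than $0.0062$. As $\sqrt Y\le2$, the maximum is
attained at a point $z_*$ with $(1-z_*)^2<0.0124$. Since $V(z)\ge(1-z)^2$, the
maximizing $\ell$ for a given $\gamma<\gamma_*$ serves as a trial value that proves
$H>0$ uniformly on the compact set, also for all smaller $\gamma$.

To exclude an earlier instability at other wave numbers we return to
(\ref{lower}). Its square bracket is $z^2+6bz+1-1/V(z)$. Further,
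$|B|\le\nu z^2/\epsilon=O(\epsilon)z^2$ and $C_2\ge1-O(\epsilon)$. We write
\begin{equation}
\Pi_2=\frac\nu{2\pi q}\int\frac{dx}{x^{1/4}V(x)}\,\frac{dy}{y^{1/4}V(y)}\;
\frac{|p_2|^3}{(xy)^{3/4}} .
\end{equation}
The last factor is at most 1, and equals $(1-z/4)_+^{3/2}$ at $x=y=1$. So
$\Pi_2\le[\gamma+o(1)]/2q$ for all $z$, and
$\Pi_2=\gamma[(1-z/4)_+^{3/2}+o(1)]/2q$ uniformly for $2\le z\le7$. Three ranges
remain:
\begin{itemize}
\item For small $z$ the negative terms are $O(z)$, while $C_2^2/\Pi_2$ is at least
of order $\sqrt z$.
\item For $4-\delta\le z\le7$ the bracket is at least $-9$, while $C_2^2/\Pi_2$
becomes arbitrarily large as $\delta$ and $\epsilon$ decrease.
\item For $z\ge7$ the bracket exceeds $z^2/7$ and dominates the negative terms.
\end{itemize}
Thus $H>0$ outside a fixed compact subset of $(0,4)$, and $\gamma_*$ is the true
threshold.

Finally we show that stability is not recovered at larger $\rho$. Let
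$\epsilon\to0$ at fixed $\eta$ and fixed $z\le1$. Then $\nu=O(\epsilon)$, the
fourth term in (\ref{Hq}) again vanishes, and $C_a^0\to\zeta$. We bound $H$ from
above by restricting the last integral to the region $|x-1|<\delta/2$,
$|y-1|>\delta$ and its mirror image. As $\epsilon\to0$ and then $\delta\to0$, this
term increases to $2\eta$ times the angular mean of $m^2/y(1-y)^2$ at $x=1$. The
approximants are strictly concave and decrease monotonically with $\delta$, so
their maxima converge to the maximum of the limit.

At $x=1$, $m$ is a quadratic polynomial in $y$. The angular mean is infinite unless
$m$ vanishes at $y=1$, that is, unless $m_0=0$. In that case
\[
m=(1-y)(f_0+fy),\qquad f=\frac{\ell_2-\ell_1}{4z},\qquad
\ell_1+\ell_2=\frac{8z(1-f)}{2-z}.
\]
The angular means of $y$ and $1/y$ are $1+z$ and $1/(1-z)$. Whatever $f_0$ is, the
mean of $(f_0+fy)^2/y$ is therefore at least $2zf^2$, and
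\begin{equation}
\limsup_{\epsilon\to0}H\le\max_f\Big\{2z^2-\frac{16\zeta z(1-f)}{2-z}-4\eta zf^2\Big\}.
\label{upper}
\end{equation}
For $\eta\ge\frac12$ this is at most $2z^2-16\zeta z(1-z)/(2-z)^2$, which is
negative at small $z$. At $z=1$ the additional constraint $\ell_1=0$ fixes
$f=\frac23$, and for $\eta=\frac12$ the bound is $-\frac{14}9$.

Now the expression in braces in (\ref{Hq}) is affine in $\eta$, so that $H$ is
convex in $\eta$ at fixed $z$ and $b$. A wave number which is unstable at two
values of $\eta$ is unstable in between. For small $\epsilon$ we can thus cover
three successive intervals. By (\ref{ring}), $z_*$ is unstable from any fixed
$\gamma>\gamma_*$ up to $\gamma=1$. By (\ref{ring}) and (\ref{upper}), $z=1$ is
unstable from $\gamma=1$ up to $\eta=\frac12$. By (\ref{upper}), a small $z$ is
unstable from $\eta=\frac12$ up to any fixed $\eta<1$.

We conclude that, {\it for any $\delta>0$ and $\rho_0<\infty$ and all sufficiently
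small $R/I$, the liquid egg carton is stable for $\rho\le1+(c_*-\delta)R/I$ and
unstable for $1+(c_*+\delta)R/I\le\rho\le\rho_0$, where}
\begin{equation}
c_*=2\gamma_*,\qquad
1.837<\frac{3\sqrt6}4\le c_*\le\frac{16\sqrt3}{15}<1.848 .
\label{cstar}
\end{equation}
The first unstable mode has a wave number within $6\%$ of $I$. In the original
units $\eta\simeq(D-2)M^2/32RI$, so that the boundary lies at
\begin{equation}
R^2=\frac{(D-2)M^2}{32\,c_*},
\end{equation}
independently of $I$. Stable liquids with arbitrarily many oscillations per
correlation length therefore exist, but they have $\rho$ close to 1. The strongly
corrugated liquids with $I\gg R$ and a fixed large $\rho$ envisaged in \cite{dkt}
are unstable. The order of events inferred in \cite{floppy} from the transverse
spectrum, with crumpling before any periodic instability, is reversed.

\medskip\noindent
{\bf 5.} In summary, the smooth string with hyperfine structure passes the
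stability test that the rigid string fails at low tension. At its fixed point, and
for all truncations with non-negative coefficients, the homogeneous world-sheet is
a strict local minimum of the large-$D$ action and the conformal factor has bounded
variance. The homogeneous phase ends at a finite wavelength, and for large negative
stiffness its limit of stability is given by (\ref{cstar}).

These are statements about local stability in euclidean space at leading order in
large $D$. They do not exclude a first-order transition to a distant configuration.
We have not located the threshold at $s=0$, beyond showing that it lies between
$\rho=2$ and $\rho=\infty$. Nor have we constructed the modulated phase, for which
a crystalline egg carton \cite{egg} is the natural candidate.

\end{document}
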